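\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
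\newcommand{\gr}{\operatorname{gr}}
\newcommand{\usc}{\mathit{USC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strong Markov Selections under Measurable Parameter Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{martingale problem; strong Markov selection; measurable coefficients; nonlinear Markov process; sublinear expectation}

\begin{abstract}
We prove a strong Markov selection principle for martingale problems with a closed convex uncertainty set that is merely Borel measurable in the state. The paths may jump, and we assume either tightness or that the test functions determine the topology. If such a problem has one solution for a given initial law, then it has a time homogeneous strong Markov solution for this law. Moreover, strong Markov solutions come arbitrarily close to the nonlinear expectation of every bounded measurable function of the terminal state. In particular, for stochastic differential equations with arbitrary Borel coefficients, weak existence implies the existence of a strong Markov weak solution. We also show that a selection from all starting points need not exist, even if it is allowed to be non-measurable.
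\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with sublinear semigroups
\[
T_t(\psi)(x)\triangleq\sup_{P\in\cR(x)}E^P\big[\psi(X_t)\big],
\]
where $\cR(x)$ is the set of solutions, started at $x$, to a martingale problem under parameter uncertainty on a Polish space $F$. In this framework, which is due to Criens \cite{C}, the drifts of countably many test processes $f_u(X)$ have to lie in a set $\Theta(X_t)$. We ask whether strong Markov processes can be selected from the sets $\cR(x)$, and whether they suffice to compute $T_t(\psi)$.

The classical answer goes back to Krylov \cite{Kry} and Stroock and Varadhan \cite[Chapter 12]{SV}, and it was extended to controlled diffusions in \cite{EKNJ,Hau}. The strong Markov selection principle \cite[Theorem 4.9]{C}, which builds on \cite{CN1}, gives an optimal selection for continuous paths and upper semicontinuous $\psi$. It requires $\Theta$ to be upper hemicontinuous with compact convex values and the solutions to be tight. Compactness of the solution sets is also established for semimartingales with jumps and continuous coefficients in \cite{CN2}, and semigroups of upper semicontinuous local operators are studied under a Lyapunov condition in \cite{PCP}. For discontinuous coefficients, compactness is usually derived from Krylov-type estimates, and hence from some non-degeneracy, see \cite{CPP,Kuh,Zha}. A different line of work constructs Markov processes with prescribed marginals under additional hypotheses \cite{ABG,BCR,RR}. Closest to our conclusion is \cite{BCR}, where a right process on a Borel subset of space-time is obtained from a Fokker--Planck equation under a restricted uniqueness assumption.

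Our main result, Theorem~\ref{theo: main}, needs no continuity of $\Theta$, no non-degeneracy and no uniqueness. It starts from a single solution with initial law $\nu$ and produces a strong Markov family on an absorbing Borel set of full $\nu$-measure. The family can be taken either time homogeneous or nearly optimal for a given bounded measurable $\psi$. If the test functions determine the topology of $F$, then no boundedness or tightness is needed either. For example, whenever
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
\]
has a weak solution with initial law $\nu$, it has a strong Markov weak solution with initial law $\nu$, for arbitrary Borel coefficients $b$ and $\sigma$. To the best of our knowledge, this is new already in this case without uncertainty. For tight problems in which $\Theta$ has a closed graph, the same proof gives an exactly optimal selection from every starting point (Theorem~\ref{theo: closed}). This contains \cite[Theorems 4.6 and 4.9]{C} and extends them to c\`adl\`ag paths.

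One would like to select from \emph{every} point at which a solution exists. This is impossible. In Theorem~\ref{theo: counter} we construct an ordinary differential equation on $\bR^\bN$ that is solvable from every point and has no Markov selection at all. The picture resembles discrete time gambling, where stationary strategies are adequate almost surely \cite{Sud} but not uniformly \cite{BR,Orn}.

Let us describe the proof. The sets $\cR(x)$ are in general neither closed nor tight, so we first pass to compact subsets that are still stable under conditioning and pasting. From the given solution we build a lower semicontinuous penalty that is infinite off the graph of $\Theta$. Penalties tailored to one solution are familiar from the superposition principle \cite{Tre}. Our penalty is finite almost surely but need not be integrable, so we cannot minimize its expectation. Instead, we minimize the initial value of a supermartingale $Y$ that pays for the penalty at a rate $g(Y)$, where $g$ decays very fast. This is a weak form of a minimal supersolution to a backward equation, cf.\ \cite{DHK}. A strict comparison argument, by the linearization known from \cite{EPQ}, shows that the optimal $Y$ is a function of the current state. Krylov's procedure then applies. Our counterexample adapts the diagonal argument of Ornstein \cite{Orn} and Blackwell and Ramakrishnan \cite{BR} to continuous time.

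Section~\ref{sec: main} contains the framework and the results, and Section~\ref{sec: ex} contains examples. The proofs are given in Sections~\ref{sec: pf} and \ref{sec: pf counter}.

\section{The Strong Markov Selection Principle}\label{sec: main}

\subsection{The Ingredients}
Let $F$ be a Polish space, and let $\Omega$ be either $C(\bR_+;F)$ or $D(\bR_+;F)$ with the Skorokhod $J_1$ topology. We write $X$ for the coordinate process, $(\cF_t)_{t\ge0}$ for its \emph{right-continuous} natural filtration and $\theta_t$ for the shift. Fix a countable set $U$, test functions $f_u\colon F\to\bR$ for $u\in U$, and a correspondence $\Theta\colon F\twoheadrightarrow\bA\triangleq\bR^U$.

\begin{SA}
The functions $f_u$ are continuous, and they are bounded if $\Omega=D(\bR_+;F)$. The graph $\gr\Theta$ is Borel, and the values of $\Theta$ are closed and convex, possibly empty.
\end{SA}

A probability measure $P$ on $\Omega$ is called a \emph{solution} if there is a predictable $\bA$-valued process $a=(a^u)_{u\in U}$ such that $a_t\in\Theta(X_t)$ holds $(dt\otimes P)$-a.e., each $a^u$ has a.s.\ locally integrable paths, and
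\[
f_u(X)-f_u(X_0)-\int_0^\cdot a^u_t\,dt,\qquad u\in U,
\]
are local $P$-martingales. The set of solutions with $X_0=x$ is denoted by $\cR(x)$. This is the Markovian setting of \cite[Section 4]{C}, with complex test functions split into real and imaginary parts.

\begin{condition}\label{cond: main}
At least one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] For every compact $K\subset F$, the sets $\bigcup_{x\in K}\Theta(x)$ and $\bigcup_{x\in K}\cR(x)$ are relatively compact.
\item[\textup{(b)}] Let $U_0$ be the set of all $u$ such that $f_u^2$ lies in the linear span of $1$ and $(f_v)_{v\in U}$. The map $(f_u)_{u\in U_0}\colon F\to\bR^{U_0}$ is a homeomorphism onto its image.
\end{enumerate}
\end{condition}

Notice that (b) concerns only the test functions. It puts no restriction on $\Theta$.

\begin{definition}
A \emph{strong Markov selection} on a Borel set $\Lambda\subset\bR_+\times F$ is a Borel map $\Lambda\ni(s,x)\mapsto P_{s,x}\in\cR(x)$ such that, for all $(s,x)\in\Lambda$ and all finite stopping times $\tau$, $P_{s,x}$-a.s.
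\begin{equation}\label{eq: SMP}
(s+\tau,X_\tau)\in\Lambda\quad\text{and}\quad P_{s,x}(\theta_\tau\in\,\cdot\mid\cF_\tau)=P_{s+\tau,X_\tau}.
\end{equation}
It is \emph{homogeneous} if $\Lambda=\bR_+\times\Lambda_0$ and $P_{s,x}$ does not depend on $s$.
\end{definition}

Here $P_{s,x}$ is the law of the process after time $s$. In \cite{C} the path is kept constant on $[0,s]$ instead, which is equivalent by \cite[Lemma 7.4]{C}.

\subsection{Selections for measurable uncertainty sets}
The following theorem is proved in Section~\ref{sec: pf}.

\begin{theorem}[Strong Markov Selection Principle]\label{theo: main}
Suppose that Condition~\ref{cond: main} holds, and let $P$ be a solution with initial law $\nu$.
\begin{enumerate}
\item[\textup{(i)}] There is a homogeneous strong Markov selection on a set $\bR_+\times\Lambda_0$ with $\nu(\Lambda_0)=1$.
\item[\textup{(ii)}] Let $\psi\colon F\to\bR$ be bounded and universally measurable, and let $T,\eps>0$. There is a strong Markov selection on a set $\Lambda$ such that $(0,x)\in\Lambda$ for $\nu$-a.a.\ $x$ and
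\[
\int E^{P_{0,x}}\big[\psi(X_T)\big]\,\nu(dx)\ge E^P\big[\psi(X_T)\big]-\eps.
\]
\end{enumerate}
\end{theorem}

Taking $\nu=\delta_x$ in (ii) shows that, whenever $\cR(x)\neq\varnothing$, the value $T_T(\psi)(x)$ is the supremum of $E^{P_{0,x}}[\psi(X_T)]$ over all strong Markov selections defined at $(0,x)$. Taking a mixture for $P$ shows that $\Lambda_0$ can be made to contain any countable set of points at which solutions exist.

\subsection{Selections from every starting point}
We write $\usc_b$ for the bounded upper semicontinuous functions on $F$. The next result is also proved in Section~\ref{sec: pf}.

\begin{theorem}\label{theo: closed}
Suppose that Condition~\ref{cond: main}~\textup{(a)} holds, that $\gr\Theta$ is closed and that $\cR(x)\ne\varnothing$ for all $x\in F$. Let $\psi\in\usc_b$ and $T>0$. Then $T_T(\psi)\in\usc_b$, and there is a strong Markov selection on $\bR_+\times F$ such that
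\[
E^{P_{s,x}}\big[\psi(X_{T-s})\big]=T_{T-s}(\psi)(x),\qquad(s,x)\in[0,T]\times F.
\]
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorems 4.6 and 4.9]{C} imply those of Theorem~\ref{theo: closed}. Indeed, applied to constant paths, parts (i), (ii) and (iv) of \cite[Condition 4.5]{C} show that the $f_u$ are continuous and that $\Theta$ is upper hemicontinuous with compact convex values. Hence $\gr\Theta$ is closed and $\Theta$ maps compact sets to compact sets. Part (v) is the remaining requirement in (a).
\end{remark}

In general, the exceptional set in Theorem~\ref{theo: main} cannot be removed. For a Borel vector field $b$ on $\bR^d$ or $\bR^\bN$, take continuous paths, the test functions $x_i$ and $x_i^2$, and
\begin{equation}\label{eq: ODE}
\Theta(x)=\big\{(b_i(x),2x_ib_i(x))_i\big\}.
\end{equation}
Then Condition~\ref{cond: main}~(b) holds. Under any solution, the martingale parts of the coordinates have zero quadratic variation. Thus the solutions are the laws carried by integral curves of $b$ with locally absolutely continuous coordinates. The following theorem is proved in Section~\ref{sec: pf counter}.

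\begin{theorem}\label{theo: counter}
There is a Borel vector field on $F=\bR^\bN$ such that $\cR(x)\ne\varnothing$ for every $x\in F$, but no family $P_{s,x}\in\cR(x)$, $(s,x)\in\bR_+\times F$, measurable or not, satisfies \eqref{eq: SMP} for all deterministic times $\tau$.
\end{theorem}

We leave three questions open. We do not know whether Theorem~\ref{theo: main} holds without Condition~\ref{cond: main}, or whether $\eps=0$ is possible in part (ii). Nor do we know whether a counterexample as in Theorem~\ref{theo: counter} exists in finite dimensions. For Borel families there is one, see Section~\ref{sec: ex borel}.

\section{Examples}\label{sec: ex}

\subsection{Stochastic differential equations}
Let $O\subset\bR^d$ be open, and let $b\colon O\to\bR^d$ and $\sigma\colon O\to\bR^{d\times r}$ be Borel. As usual, a weak solution to
\begin{equation}\label{eq: SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
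\end{equation}
is $O$-valued and satisfies $\int_0^t(\|b\|+\|\sigma\|^2)(X_s)\,ds<\infty$ a.s.\ for all $t$.

\begin{corollary}
If \eqref{eq: SDE} has a weak solution with initial law $\nu$, then there are a Borel set $\Lambda_0\subset O$ with $\nu(\Lambda_0)=1$ and a time homogeneous strong Markov family $(P_x)_{x\in\Lambda_0}$ of laws of weak solutions to \eqref{eq: SDE}.
\end{corollary}
\begin{proof}
Take $F=O$, continuous paths and the test functions $x_i$ and $x_ix_j$. Let $\Theta(x)$ be the single point obtained by applying $\langle b,\nabla\rangle+\frac12\operatorname{tr}[\sigma\sigma^*\nabla^2]$ to them at $x$. Condition~\ref{cond: main}~(b) holds, and the solutions are the laws of weak solutions by \cite[Proposition 5.4.6]{KS}. Now apply Theorem~\ref{theo: main}~(i).
\end{proof}

\subsection{Processes with jumps}
Condition~\ref{cond: main}~(b) holds whenever the test functions generate the topology of $F$ and span an algebra. On $\bR^d$ one may take a suitable countable subset of $C_c^\infty(\bR^d)$, and on a countable discrete space the indicators of points. Hence Theorem~\ref{theo: main} applies to L\'evy-type operators and to Markov chains, with Borel measurable and unbounded sets of uncertain coefficients.

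\subsection{Convexity is needed}
Let $F=[0,1]$, with continuous paths, test functions $x,x^2$ and the non-convex values $\Theta(x)=\{(v,2xv)\colon v=\pm1\}$. The solutions are the laws of paths with $|X'|=1$ a.e., and they exist from every point. Suppose that $(P_x)$ is a homogeneous selection, and set $\beta(x)\triangleq\limsup_n nE^{P_x}[X_{1/n}-x]$ on $\Lambda_0$ and $\beta\triangleq0$ elsewhere. The Markov property and dominated convergence give $X'_t=\beta(X_t)$ a.e. Hence
\[
t=\int_0^t\beta(X_s)X'_s\,ds=\int_{X_0}^{X_t}\beta(y)\,dy\le1
\]
for all $t$, which is absurd. So Theorem~\ref{theo: main}~(i) fails without convexity.

\subsection{A bounded equation without a global Borel selection}\label{sec: ex borel}
There is a Borel set $G\subset[0,1]^2$ with nonempty sections $G_x$ and no Borel uniformization \cite[Section 18]{Kec}. On $\bR^3$, set $b(t,x,y)\triangleq(1,0,y/t)$ if $t>0$ and $(x,y/t)\in G$. Set $b(0,x,0)\triangleq(1,0,0)$ for $x\in[0,1]$, and $b\triangleq0$ elsewhere. This field is bounded and has integral curves from every point. In particular, \eqref{eq: ODE} satisfies both (a) and (b).

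An integral curve from $(0,x,0)$ has to enter $\{t>0\}$ at once, and there $y/t$ is constant. So it is a ray with slope in $G_x$. A strong Markov selection on $\bR_+\times\bR^3$ would give a Borel probability kernel $\mu$ with $\mu_x(G_x)=1$. By \cite[Corollary 18.7]{Kec}, $G$ would then have a Borel uniformization. Thus the closed graph assumption cannot be dropped from Theorem~\ref{theo: closed}.

\section{Proof of the Selection Principle: Theorems \ref{theo: main} and \ref{theo: closed}}\label{sec: pf}
We fix one alternative of Condition~\ref{cond: main} that holds and refer to it as case (a) or case (b). All measurability questions are settled by the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}: \emph{a Borel set with compact sections in a product of Polish spaces has a Borel projection and a Borel uniformization.}

\subsection{Relaxed solutions}
Let $\bM$ be the Polish space of measures $m(dt,da)$ on $\bR_+\times\bA$ whose first marginal is the Lebesgue measure, with the topology of weak convergence of $e^{-t}m$. A \emph{relaxed solution} is an adapted pair $(X,m)$ with values in $\Omega\times\bM$, on a space with a right-continuous filtration $(\cG_t)$, that has the following properties. We have $a\in\Theta(X_t)$ for $m$-a.a.\ $(t,a)$, the integrals
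\[
B^u_t\triangleq\int_0^t\!\!\int a_u\,m(dr,da)
\]
converge absolutely, and the processes $M^u\triangleq f_u(X)-f_u(X_0)-B^u$ are local martingales. Every solution gives a relaxed solution through $m=\delta_{a_t}(da)\,dt$.

The jumps of $M^u$ are bounded by a constant. Hence $M^u$ is localized by
\[
\rho_N\triangleq\inf\{t\colon|M^u_t|\vee|M^u_{t-}|\ge N\},
\]
and its local martingale property in the natural filtration amounts to countably many identities that are linear in the law. So this property passes to smaller filtrations and to mixtures. By optional sampling, it also passes to almost every conditional law of the shifted pair given $\cG_\tau$, for each finite stopping time $\tau$, as in \cite[Theorem 1.2.10]{SV}.

\begin{lemma}\label{lem: proj}
Let $(X,m)$ be a relaxed solution with $X_0=x$. Suppose that for each $u$ there are stopping times $\tau_n\nearrow\infty$ of the completed right-continuous filtration of $X$ with
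\[
E\Big[\int_0^{\tau_n}\!\!\int|a_u|\,m(dt,da)\Big]<\infty.
\]
Then the law of $X$ belongs to $\cR(x)$. In case \textup{(a)} such stopping times always exist.
\end{lemma}
\begin{proof}
Let $Q$ be the underlying measure. Disintegrate $m(dt,da)Q(d\omega)$ with respect to the predictable $\sigma$-field of $X$, as $\kappa(t,\omega;da)\,dt\,Q(d\omega)$. For a.a.\ $(t,\omega)$, the measure $\kappa$ has integrable coordinates and is carried by $\Theta(X_{t-})=\Theta(X_t)$. By the Hahn--Banach theorem, its barycenter $a_t$ belongs to this closed convex set.

We may assume that $f_u(X)$ is bounded on $[0,\tau_n]$. Then $M^u_{\cdot\wedge\tau_n}$ is a martingale. By the definition of $\kappa$, its increments and those of $f_u(X)-\int_0^\cdot a^u_t\,dt$, stopped at $\tau_n$, have the same conditional expectations given the past of $X$. This proves the first claim.

In case (a), $\sup\{|a_u|\colon a\in\Theta(x)\}$ is bounded on compact sets. It is therefore locally bounded, and so it is dominated by a continuous function $b_u(x)$. Take $\tau_n=\inf\{t\colon b_u(X_t)>n\}\wedge n$.
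\end{proof}

\begin{lemma}\label{lem: no jumps}
Every relaxed solution with a deterministic initial value satisfies $X_t=X_{t-}$ a.s., for each $t>0$.
\end{lemma}
\begin{proof}
Let $d$ be a metric on $F$. In case (a), condition on $\cG_{t-h}$ and use Lemma~\ref{lem: proj}. For compact $K$ and $\delta>0$, this gives
\[
Q\big(d(X_t,X_{t-h})>\delta\big)\le Q(X_{t-h}\notin K)+\sup_{x\in K}\sup_{P\in\cR(x)}P\big(d(X_h,X_0)>\delta\big).
\]
The last term vanishes as $h\searrow0$, by tightness. The first term on the right is small, uniformly in $h$, for a suitable $K$.

In case (b), let $V=f_u(X)$ with $u\in U_0$. Both $V$ and $V^2$ have continuous compensators. Hence the predictable projection of $(\Delta V)^2=\Delta(V^2)-2V_-\Delta V$ vanishes, and $\Delta V_t=0$ a.s.
\end{proof}

\subsection{Gauges}
Given $\ell\colon F\times\bA\to[0,\infty]$, we write
\[
L_t\triangleq\int_0^t\!\!\int\ell(X_r,a)\,m(dr,da).
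\]

\begin{definition}
A \emph{gauge} is a lower semicontinuous function $\ell\colon F\times\bA\to[0,\infty]$ that is infinite off $\gr\Theta$ and has the following properties.
\begin{enumerate}
\item[\textup{(G1)}] For all $u\in U$, $\delta>0$ and compact $K\subset F$, there is a constant $C$ with $|a_u|\le\delta\ell(x,a)+C$ on $K\times\bA$. In case \textup{(b)} this also holds for $K=F$.
\item[\textup{(G2)}] Let $(X^n,m^n)$ be relaxed solutions whose initial values are deterministic and converge in $F$. If the variables $L^n_t$, $n\in\bN$, are finite and tight for each $t$, then the laws of $X^n$ are tight on $\Omega$.
\end{enumerate}
\end{definition}

\emph{Adding a test function} means that we enlarge $U$ by one index and replace $\Theta$ by $\Theta\times\bR$. Every solution to the enlarged problem solves the original one.

\begin{lemma}\label{lem: gauge}
Let $P$ be a solution. In case \textup{(b)}, one can add countably many bounded continuous test functions in such a way that $P$ remains a solution and the following holds. In case \textup{(a)} it holds without enlargement. There is a gauge with $L_t<\infty$ $P$-a.s.\ for all $t$.
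\end{lemma}
\begin{proof}
\emph{Step 1: New test functions in case \textup{(b)}.} For $u\in U_0$, set $\phi_u\triangleq\arctan f_u$. Through $(\phi_u)_{u\in U_0}$ we regard $F$ as a subspace of a compact cube. Let $\hat F$ be its closure, with a product metric $\hat d$. Since $F$ is Polish, $\hat F\setminus F$ is a countable union of compact sets $H_j$. Choose smooth functions $\chi_{jn}$ of finitely many coordinates such that
\[
0\le\chi_{jn}\le1,\qquad\chi_{jn}=1\text{ on }H_j,\qquad\chi_{jn}=0\text{ on }\{\hat d(\cdot,H_j)\ge1/n\}.
\]
We add $\phi_u$, $\phi_u^2$ and $\chi_{jn}$ as test functions, and use them also as indices.

For $u\in U_0$, both $f_u(X)$ and $f_u(X)^2$ have absolutely continuous compensators under $P$. Integration by parts shows that $\langle M^u\rangle$ is absolutely continuous. Each new test function $\chi$ is a $C_b^2$ function of finitely many such $f_u$. By It\^o's formula, the compensator of $\chi(X)$ is dominated by a multiple of the sum of the corresponding processes $\operatorname{Var}(B^u)+\langle M^u\rangle$. So it has a density $a^\chi$, and $P$ remains a solution.

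We claim that, for all $j$ and $t$,
\begin{equation}\label{eq: chi small}
\int_0^t|a^{\chi_{jn}}_r|\,dr\to0\quad\text{in $P$-probability as }n\to\infty.
\end{equation}
Let $\sigma_n\triangleq\inf\{r\colon\hat d(X_r,H_j)<1/n\}$. The process $\chi_{jn}(X_{\cdot\wedge\sigma_n})$ vanishes before $\sigma_n$, so it is nondecreasing. Hence $a^{\chi_{jn}}\ge0$ a.e.\ on $[0,\sigma_n]$, and
\[
E^P\Big[\int_0^{t\wedge\sigma_n}a^{\chi_{jn}}_r\,dr\Big]\le P(\sigma_n\le t).
\]
On bounded time intervals each path stays in a compact subset of $F$. Thus $P(\sigma_n\le t)\to0$, and \eqref{eq: chi small} follows.

\smallskip
\emph{Step 2: The function $\ell$.} The law of $(X_t,a_t)$ under $e^{-t}dt\otimes P$ is carried by $\gr\Theta$. Choose increasing compact sets $C_n\subset\gr\Theta$ whose union has full measure. Consider the following countably many sequences of functions on $F\times\bA$:
\[
(\1_{C_n^c})_n,\qquad\big((|a_u|-n)^+\big)_n\text{ for each }u,\qquad\big(|a_{\chi_{jn}}|\big)_n\text{ for each $j$ in case (b)}.
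\]
Enumerate them as $(N_{i,n})_n$, $i\ge1$. Each $N_{i,n}$ is nonnegative and lower semicontinuous. The integrals $\int_0^tN_{i,n}(X_r,a_r)\,dr$ are finite and tend to zero in probability as $n\to\infty$. Choose $n(i,k)\ge k$ with
\[
P\Big(\int_0^{i+k}N_{i,n(i,k)}(X_r,a_r)\,dr>4^{-i-k}\Big)\le2^{-i-k},
\]
and set
\[
\ell\triangleq\sum_{i,k\ge1}2^kN_{i,n(i,k)}.
\]
By the Borel--Cantelli lemma, $L_t<\infty$ a.s. The function $\ell$ is lower semicontinuous and infinite off $\bigcup_nC_n$. Property (G1) holds with $K=F$, because $|a_u|\le n(i,k)+2^{-k}\ell$ for the appropriate $i$ and all $k$.

\smallskip
\emph{Step 3: Property \textup{(G2)}.} In case (a) it follows from Lemma~\ref{lem: proj}. In case (b), fix $t,\eta>0$. Choose $R$ such that $L^n_t\ge R$ has probability at most $\eta$ for all $n$, and set $\rho\triangleq\inf\{r\colon L^n_r\ge R\}\wedge t$.

Fix $j$. For every $k$, Step 2 provides a function $\chi\in\{\chi_{jl}\colon l\ge k\}$ with $|a_\chi|\le2^{-k}\ell$. For large $k$, it vanishes at all the initial values. Optional stopping then shows that $\sup_{r\le\rho}\chi(X^n_r)>1/2$ has probability at most $2^{1-k}R$. Take $k$ so large that this is at most $\eta2^{-j}$, and call the resulting function $\chi_j$. With probability at least $1-2\eta$, the process $X^n$ stays on $[0,t]$ in the set
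\[
\{y\in\hat F\colon\chi_j(y)\le1/2\text{ for all }j\}.
\]
This is a compact subset of $F$ that does not depend on $n$.

Next, let $\sigma\le\sigma'\le(\sigma+h)\wedge\rho$ be stopping times and $\phi=\phi_u$. Dropping the index $n$, we get from (G1) that
\[
E\big[(\phi(X_{\sigma'})-\phi(X_\sigma))^2\big]=E\big[B^{\phi^2}_{\sigma'}-B^{\phi^2}_\sigma-2\phi(X_\sigma)(B^\phi_{\sigma'}-B^\phi_\sigma)\big]\le(1+\pi)(\delta R+Ch).
\]
Here $\delta>0$ is arbitrary and $C$ depends only on $\delta$ and $u$. Aldous' criterion \cite[Theorem 23.11]{Kal} gives tightness in $D(\bR_+;\hat F)$. Together with the compact containment in $F$, this gives tightness in $D(\bR_+;F)$, of which $\Omega$ is a closed subset.
\end{proof}

\subsection{Certificates}
Until the end of Section~\ref{sec: krylov}, we fix
\begin{itemize}
\item a gauge $\ell$;
\item a nonincreasing function $g\colon\bR_+\to(0,\infty)$ with Lipschitz constant $\lambda<\infty$;
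\item a time $T>0$ and a bounded lower semicontinuous function $c\colon F\to\bR_+$.
\end{itemize}
Given $z=(s,x)\in\bR_+\times F$, we write $Z_t\triangleq(s+t,X_t)$.

\begin{definition}
A \emph{certificate} at $z=(s,x)$ is a relaxed solution $(X,m)$ with $X_0=x$ and $L_t<\infty$ for all $t$, together with an adapted c\`adl\`ag process $Y\ge0$, such that $S_t\triangleq e^{-t}Y_t+I_t$ is a supermartingale, where
\[
I_t\triangleq\int_0^te^{-r}g(Y_r)\,dL_r+e^{-(T-s)}c(X_{T-s})\1_{\{0<T-s\le t\}}.
\]
Its \emph{price} is $E[Y_0]$.
\end{definition}

Let $\bY\triangleq D(\bR_+;\bR_+)$, with the topology of convergence in measure for $e^{-t}dt$. It is a Borel subset of a Polish space, and its Borel $\sigma$-field is generated by the coordinates \cite{MZ}. We identify a certificate with its law on $\Omega\times\bM\times\bY$, which is again a certificate for the natural right-continuous filtration. Mixtures of finitely many certificates at $z$ are certificates at $z$. Notice also that $e^{-t}Y_t$ is a nonnegative supermartingale.

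\begin{lemma}\label{lem: stable}
Let $\tau$ be a finite stopping time.
\begin{enumerate}
\item[\textup{(i)}] For a certificate, the conditional law given $\cG_\tau$ of the triple shifted by $\tau$ is a.s.\ a certificate at $Z_\tau$ with price $Y_\tau$. This also holds if $X_0$ is random.
\item[\textup{(ii)}] Let $(X,m,Y)$ have the properties of a certificate at $z$ on $[0,\tau]$. Let $(Q_{z'})$ be a Borel family of certificates such that a.s.\ $Q_{Z_\tau}$ is a certificate at $Z_\tau$ with price at most $Y_\tau$. From time $\tau$ on, replace the triple by one whose conditional law, given the original space, is $Q_{Z_\tau}$. The result is a certificate at $z$ with price at most $E[Y_0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The process $S$ of the shifted triple, formed at the point $Z_\tau$, is $e^\tau(S_{\tau+\cdot}-I_\tau)$. Apply optional sampling to the nonnegative supermartingale $S$, at the times $\tau+q$ with $q\in\mathbb{Q}_+$ and for countably many test variables. The processes $M^u$ were treated above.

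(ii) Let $S^*$ and $M^{u,*}$ belong to the second piece. The processes of the pasted triple are
\[
S_{t\wedge\tau}+e^{-\tau}(S^*_{t-\tau}-Y_\tau)\1_{\{t\ge\tau\}}\quad\text{and}\quad M^u_{t\wedge\tau}+M^{u,*}_{(t-\tau)^+}.
\]
Use the filtration that follows the first piece up to $\tau$ and the second piece from $\tau$ on. Since $E[S^*_0\mid\cG_\tau]\le Y_\tau$ for the original $\sigma$-field $\cG_\tau$, both summands on the left are supermartingales. Both summands on the right are local martingales.
\end{proof}

\begin{lemma}\label{lem: compact}
Let $Q_n$ be certificates at $z_n\to z$ with prices at most $y_n\to y<\infty$. Then a subsequence converges weakly to a certificate at $z$ with price at most $y$.
\end{lemma}
\begin{proof}
\emph{Step 1: Tightness.} The maximal inequality for $e^{-t}Y_t$ and the bound $E^{Q_n}[I_t]\le y_n$ give, for all $N,R>0$,
\[
Q_n(L_t>R)\le\frac{e^ty_n}{N}+\frac{e^ty_n}{g(N)R}.
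\]
Hence the laws of $L_t$ are tight, and by (G2) so are those of $X$. By (G1), the laws of $\int_0^t\int|a_u|\,dm$ are tight for all $u$ and $t$, and hence so are those of $m$.

By \cite[Theorem 4]{MZ}, laws of c\`adl\`ag quasimartingales with bounded conditional variation have a subsequence that converges weakly, for convergence in measure, to the law of a c\`adl\`ag process. This applies to the nonnegative supermartingales $e^{-t}Y_t$.

Passing to a subsequence and a Skorokhod representation, we may assume that $(X^n,m^n,Y^n)\to(X,m,Y)$ a.s. Along a further subsequence, $Y^n_t\to Y_t$ a.s.\ for a.a.\ $t$.

\smallskip
\emph{Step 2: The limit is a relaxed solution.} A.s., the measures $\delta_{(X^n_r,Y^n_r)}\,m^n(dr,da)$ converge weakly to $\delta_{(X_r,Y_r)}\,m(dr,da)$ over every bounded time interval. To see this, test with a bounded Lipschitz function, replace $(X^n,Y^n)$ by $(X,Y)$, and use that the latter is continuous at a.a.\ times. As $\ell$ is lower semicontinuous, we get $L_t\le\liminf_nL^n_t$ and
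\begin{equation}\label{eq: lsc}
\int_{t_1}^{t_2}e^{-r}g(Y_r)\,dL_r\le\liminf_{n\to\infty}\int_{t_1}^{t_2}e^{-r}g(Y^n_r)\,dL^n_r.
\end{equation}
In particular, $L_t<\infty$ a.s., so that $a\in\Theta(X_t)$ holds $m$-a.e.

If $X^n$ stays in a compact set $K$ on $[0,t]$, then (G1) gives
\[
\int_0^t\!\!\int|a_u|\1_{\{|a_u|>2C\}}\,dm^n\le2\delta L^n_t,
\]
and the same holds for the limit. Truncating $a_u$, we conclude that $B^{u,n}\to B^u$ locally uniformly in probability. Hence $M^{u,n}\to M^u$ in probability for the $J_1$ topology.

Call $\Phi$ a \emph{test variable at $t$} if it is a nonnegative bounded continuous function of finitely many integrals $\int_0^r\int h(X_v,Y_v,a)\,m(dv,da)$, with $r\le t$ and $h$ bounded and continuous. Then $\Phi^n\to\Phi$ a.s. The $\sigma$-field generated by the test variables at $t$ contains $\cG_{t'}$ for every $t'<t$, where $(\cG_t)$ is the natural right-continuous filtration of the limit.

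For all but countably many $N$, and then all but countably many $t$, the uniformly bounded variables $M^{u,n}_{t\wedge\rho^n_N}$ converge in probability to $M^u_{t\wedge\rho_N}$, see \cite[VI.2.11, VI.2.12, VI.3.10]{JS}. So the martingale identities, tested with $\Phi$, pass to the limit for a dense set of times. By right-continuity, $M^u$ is a local martingale.

\smallskip
\emph{Step 3: The supermartingale property.} Let $0<t_1<t_2$ be times, different from $T-s$, at which $Y^n$ converges a.s. Let $\Phi$ be a test variable at $t_1$. The function $\,\cdot\wedge N$ is concave and nondecreasing, so Jensen's inequality gives
\begin{equation}\label{eq: trunc}
E\big[\Phi^n\,\big((S^n_{t_2}-I^n_{t_1})\wedge N\big)\big]\le E\big[\Phi^n\,\big((e^{-t_1}Y^n_{t_1})\wedge N\big)\big].
\end{equation}
If $T-s>0$, then $X^n_{T-s_n}\to X_{T-s}$ a.s.\ by Lemma~\ref{lem: no jumps}. Together with \eqref{eq: lsc} and the lower semicontinuity of $c$, this shows that
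\[
S_{t_2}-I_{t_1}\le\liminf_{n\to\infty}(S^n_{t_2}-I^n_{t_1}).
\]
By Fatou's lemma, \eqref{eq: trunc} holds for the limit. It then extends to all bounded $\cG_t$-measurable $\Phi\ge0$, for $t<t_1$. Let $t_1\searrow t$ and $t_2\searrow t'>t$, and then $N\to\infty$. We obtain
\[
E[S_{t'}-I_t\mid\cG_t]\le e^{-t}Y_t.
\]
Finally, Fatou's lemma gives $E[e^{-t}Y_t]\le y$ for a.a.\ $t$, and then for $t=0$. So $S$ is a supermartingale and the price is at most $y$.
\end{proof}

\subsection{Optimal certificates}
Let $w(z)\in[0,\infty]$ be the infimum of the prices of all certificates at $z$, and set $\Lambda\triangleq\{w<\infty\}$. For $z\in\Lambda$, let $\cO(z)$ be the set of certificates at $z$ with price $w(z)$.

By Lemma~\ref{lem: compact}, $w$ is lower semicontinuous and $\cO(z)$ is nonempty and compact. It is also convex. The set of all $(z,y,Q)$ such that $Q$ is a certificate at $z$ with price at most $y$ is closed. Therefore $\cO$ has a Borel graph.

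The next lemma is the key step. It shows that an optimal certificate carries no memory.

\begin{lemma}\label{lem: key}
Let $z\in\Lambda$ and $Q\in\cO(z)$, and let $\tau$ be a finite stopping time. Then $Q$-a.s.\ $Y_\tau=w(Z_\tau)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem: stable}~(i), $\Delta\triangleq e^{-\tau}(Y_\tau-w(Z_\tau))\ge0$. For $t\le\tau$, define the c\`adl\`ag processes
\[
G_t\triangleq e^{\lambda L_t}E\big[e^{-\lambda L_\tau}\Delta\mid\cG_t\big],\qquad Y'_t\triangleq Y_t-e^tG_t.
\]
On $\{t\le\tau\}$ we have $0\le G_t\le E[e^{-\tau}Y_\tau\mid\cG_t]\le e^{-t}Y_t$. Thus $Y'\ge0$, and $Y'_\tau=w(Z_\tau)$. The process $S'$ associated with $(X,m,Y')$ satisfies
\[
S'=S-\Big(G-\int_0^\cdot\lambda G_r\,dL_r\Big)-\int_0^\cdot\Big(\lambda G_r-e^{-r}\big(g(Y'_r)-g(Y_r)\big)\Big)\,dL_r
\]
on $[0,\tau]$. The first bracket is a local martingale. The last integrand is nonnegative, because $g$ is $\lambda$-Lipschitz. Hence $S'_{\cdot\wedge\tau}$ is a nonnegative local supermartingale with an integrable initial value, and so it is a supermartingale.

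Now paste a Borel selector of $\cO$ at time $\tau$. By Lemma~\ref{lem: stable}~(ii), we get a certificate at $z$ with price at most
\[
E[Y'_0]=w(z)-E\big[e^{-\lambda L_\tau}\Delta\big].
\]
Since $w(z)$ is minimal and $L_\tau<\infty$, it follows that $\Delta=0$ a.s.
\end{proof}

\subsection{The selection}\label{sec: krylov}
\begin{proposition}\label{prop: select}
There is a strong Markov selection on $\Lambda=\{w<\infty\}$ such that
\begin{equation}\label{eq: bound}
E^{P_{s,x}}\big[c(X_{T-s})\big]\le e^{T-s}w(s,x),\qquad(s,x)\in\Lambda,\ s<T.
\end{equation}
If $c=0$, it is homogeneous.
\end{proposition}
\begin{proof}
\emph{Step 1: A compact family of solutions.} Let $\cU_0(z)$ be the set of laws of $X$ under the elements of $\cO(z)$. It is nonempty, compact and convex, and $\cU_0$ has a Borel graph. Its elements satisfy \eqref{eq: bound}, because $E[S_{T-s}]\le w(z)$.

We show that $\cU_0(s,x)\subset\cR(x)$. In case (a) this is Lemma~\ref{lem: proj}. In case (b), Lemma~\ref{lem: key} shows that a.s.\ $Y_q=w(Z_q)$ for all rational $q$. So $Y$ is adapted to the completed right-continuous filtration of $X$. The stopping times $\tau_n\triangleq\inf\{t\colon Y_t>n\}\wedge n$ satisfy $E[L_{\tau_n}]\le e^nw(z)/g(n)$. By (G1) with $K=F$, Lemma~\ref{lem: proj} applies.

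\smallskip
\emph{Step 2: Stability.} Let $\tau$ be a finite $(\cF_t)$-stopping time. For a Borel family $R=(R_z)_{z\in\Lambda}$, let $P\otimes_\tau R$ be the law of the path that follows $P$ until $\tau$ and then continues according to $R_{Z_\tau}$. We call a correspondence $\cU$ on $\Lambda$ \emph{stable} if, for all $z\in\Lambda$, $P\in\cU(z)$ and $\tau$,
\begin{enumerate}
\item[(S1)] $P$-a.s.\ $Z_\tau\in\Lambda$ and $P^\tau\triangleq P(\theta_\tau\in\cdot\mid\cF_\tau)\in\cU(Z_\tau)$;
\item[(S2)] $P\otimes_\tau R\in\cU(z)$ for every Borel selector $R$ of $\cU$.
\end{enumerate}

The correspondence $\cU_0$ is stable. To see this, lift $P$ to some $Q\in\cO(z)$. By Lemmata~\ref{lem: stable}~(i) and \ref{lem: key}, the conditional law of $\theta_\tau X$ given $\cG_\tau$ lies in $\cU_0(Z_\tau)$. The law $P^\tau$ is an average of these conditional laws with $Z_\tau$ fixed. As $\cU_0(Z_\tau)$ is compact and convex, (S1) follows. For (S2), lift $R$ to a Borel selector of $\cO$ and use Lemmata~\ref{lem: stable}~(ii) and \ref{lem: key}.

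\smallskip
\emph{Step 3: Krylov's procedure \cite{Kry,SV}.} Let $(q_n,h_n)_{n\ge0}$ enumerate the pairs of a positive rational number and an element of a countable measure determining subset of $C_b(F)$. The functionals
\[
J_n(P)\triangleq E^P\Big[\int_0^\infty e^{-q_nt}h_n(X_t)\,dt\Big]
\]
are continuous. Let $v_n(z)$ be the maximum of $J_n$ over $\cU_n(z)$, and let $\cU_{n+1}(z)$ be the set of maximizers. By induction, each $\cU_n$ has nonempty compact values and a Borel graph.

Suppose that $\cU_n$ is stable. Let $P\in\cU_{n+1}(z)$, let $R$ be a Borel selector of $\cU_{n+1}$, and put $A\triangleq\int_0^\tau e^{-q_nt}h_n(X_t)\,dt$. Then
\[
v_n(z)\ge J_n(P\otimes_\tau R)=E^P\big[A+e^{-q_n\tau}v_n(Z_\tau)\big]\ge E^P\big[A+e^{-q_n\tau}J_n(P^\tau)\big]=J_n(P)=v_n(z).
\]
So both inequalities are equalities, which gives (S2) and (S1) for $\cU_{n+1}$. Consequently, $\cU_\infty\triangleq\bigcap_n\cU_n$ has nonempty compact values and a Borel graph, and it satisfies (S1).

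By uniqueness of Laplace transforms and right-continuity, all elements of $\cU_\infty(z)$ have the same one-dimensional distributions $p_t(z,\cdot)$. By (S1), each of them satisfies $P(X_{r+t}\in\cdot\mid\cF_r)=p_t(Z_r,\cdot)$, and this determines $P$. Hence $\cU_\infty(z)=\{P_z\}$ for a Borel map $z\mapsto P_z$, and (S1) is \eqref{eq: SMP}. If $c=0$, none of the sets above depends on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{theo: main}}
We may assume that $\eps<1$. Take the gauge from Lemma~\ref{lem: gauge}. In case (b) we work with the enlarged problem, whose selections are also selections for the original one.

For (i), set $c=0$ and $T=1$. For (ii), use outer regularity to choose a bounded lower semicontinuous $c\ge\|\psi\|_\infty-\psi$ with
\begin{equation}\label{eq: c}
E^P\big[c(X_T)\big]\le\|\psi\|_\infty-E^P\big[\psi(X_T)\big]+\eps.
\end{equation}

It remains to find $g$ and a cheap certificate for $P$. Choose $1\le R_1<R_2<\cdots$ tending to infinity with $P(L_k\ge R_k)\le\eps2^{-k}/k$. Set $\sigma_0\triangleq0$ and
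\[
\sigma_k\triangleq\inf\{t\colon L_t\ge R_k\}\wedge k,\qquad\xi\triangleq\sum_{k\ge1}k\1_{\{\sigma_k<k\}}.
\]
Then $\sigma_k\nearrow\infty$ a.s.\ and $E^P[\xi]\le\eps$. Define a c\`adl\`ag process $Y$ by
\[
e^{-t}Y_t\triangleq\eps+E^P[\xi\mid\cF_t]+\sum_{k\ge1}\eps2^{-k}\Big(1-\frac{L_{t\wedge\sigma_k}}{R_k}\Big)+e^{-T}E^P[c(X_T)\mid\cF_t]\1_{\{t<T\}}.
\]
For $t\ge\sigma_k$ we have $Y_t\ge\eps k$. Indeed, if $\sigma_k<k$, then $E^P[\xi\mid\cF_t]\ge k$. Otherwise $t\ge k$, and so $Y_t\ge\eps e^k$.

Let $g$ be the piecewise linear function with
\[
g(\eps k)\triangleq\frac{\eps2^{-k-1}}{R_{k+1}},\qquad k\ge0.
\]
It is positive, decreasing and Lipschitz. On $[\sigma_k,\sigma_{k+1})$ we have $e^{-t}g(Y_t)\le g(\eps k)$. There, $g(\eps k)\,dL_t$ is exactly the decrease of the $(k+1)$-th summand of the series. Hence the process $S$, for $s=0$, is the sum of a martingale and a bounded nonincreasing process.

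Lemma~\ref{lem: stable}~(i), with $\tau=0$, now gives $w(0,X_0)\le Y_0$ a.s. Therefore
\[
\int w(0,x)\,\nu(dx)\le E^P[Y_0]\le3\eps+e^{-T}E^P\big[c(X_T)\big].
\]
In particular, $(0,x)\in\Lambda$ for $\nu$-a.a.\ $x$, and Proposition~\ref{prop: select} proves (i). For (ii), \eqref{eq: bound} and \eqref{eq: c} yield
\[
\int E^{P_{0,x}}\big[\psi(X_T)\big]\,\nu(dx)\ge\|\psi\|_\infty-e^T\int w(0,x)\,\nu(dx)\ge E^P\big[\psi(X_T)\big]-(1+3e^T)\eps.
\]
As $\eps$ was arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{theo: closed}}
Let $\ell$ be zero on $\gr\Theta$ and infinite elsewhere. This is a gauge, by the closedness of $\gr\Theta$, Condition~\ref{cond: main}~(a) and Lemma~\ref{lem: proj}. Take $g=1$ and $c=\|\psi\|_\infty-\psi$.

For $s\ge T$, every $P\in\cR(x)$ is a certificate at $(s,x)$ with $Y=0$. For $s<T$, it becomes one with
\[
Y_t=e^{t-(T-s)}E^P[c(X_{T-s})\mid\cF_t]\1_{\{t<T-s\}}.
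\]
Conversely, under every certificate at $(s,x)$ the law of $X$ lies in $\cR(x)$, by Lemma~\ref{lem: proj}. Hence $\Lambda=\bR_+\times F$ and
\[
e^{T-s}w(s,x)=\|\psi\|_\infty-T_{T-s}(\psi)(x),\qquad s<T.
\]
Since $w$ is lower semicontinuous, $T_T(\psi)\in\usc_b$. The selection from Proposition~\ref{prop: select} is optimal for $s<T$ by \eqref{eq: bound}, and the case $s=T$ is trivial. \qed

\section{Proof of the Failure of Global Selections: Theorem \ref{theo: counter}}\label{sec: pf counter}

\subsection{Trees}
A \emph{tree} is a map $p$ from the finite words over $\bN=\{1,2,\dots\}$ to $[0,1]$ such that, for every word $\sigma$,
\begin{itemize}
\item for all $n$, $p(\sigma n)<p(\sigma)$ if $p(\sigma)>0$, and $p(\sigma n)=0$ otherwise;
\item for every $\delta>0$ there is a word $n_1\cdots n_k$ with $p(\sigma n_1\cdots n_k)=0$ and $\sum_i1/n_i<\delta$.
\end{itemize}
The set $\cT$ of trees is Borel in a countable power of $[0,1]$. The \emph{height} of $p$ is its value $|p|$ at the empty word, and its \emph{subtrees} are $p^n\triangleq p(n\,\cdot)$. There is one tree $o$ of height zero. Given $h\in(0,1]$ and trees $p_1,p_2,\dots$ of height less than $h$, there is a tree $p$ of height $h$ with $p^n=p_n$ for all $n$.

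\begin{lemma}\label{lem: tree}
Let $u\colon\cT\to[0,1]$ be any function such that each $p\ne o$ has an index $n$ with $u(p)\le e^{-1/n}u(p^n)$. Then $u(p)\le1/2$ for some tree of height one.
\end{lemma}
\begin{proof}
The function $i(h)\triangleq\inf\{u(p)\colon|p|<h\}$ is nonincreasing on $(0,1]$. Suppose that $i(1)>0$, and fix $h\in(0,1)$. Choose trees $p_n$ with $|p_n|<h$ and $u(p_n)<e^{1/n}i(h)$. The tree $p$ of height $h$ with these subtrees satisfies $u(p)<i(h)$. Hence $i(h+)<i(h)$.

A monotone function cannot jump at every point of $(0,1)$, so $i(1)=0$. Take $q$ with $|q|<1$ and $u(q)\le1/2$, and let $p$ be the tree of height one all of whose subtrees are $q$.
\end{proof}

\subsection{A vector field on $\bR^3$}
Fix Borel injections $\iota\colon\cT\to[0,1]$ and $\kappa\colon(\cT\setminus\{o\})\times\bN\to[0,1]$, and set $[p]\triangleq(\iota(p),0,0)$. For $p\ne o$, we join $[p]$ to $[p^n]$ by the arc
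\[
\gamma_{p,n}(r)\triangleq\big((1-r)\iota(p)+r\iota(p^n),\ r(1-r),\ r(1-r)\kappa(p,n)\big),\qquad0<r<1.
\]
The map $(p,n,r)\mapsto\gamma_{p,n}(r)$ is Borel and injective, so it has a Borel image and a Borel inverse. On the arcs, define
\[
\beta(\gamma_{p,n}(r))\triangleq\frac{\gamma'_{p,n}(r)}{|p|-|p^n|},\qquad\alpha(\gamma_{p,n}(r))\triangleq\frac{\operatorname{sgn}(1/2-r)}{n(|p|-|p^n|)}.
\]
Further, set $\beta([p])\triangleq(0,1,0)$ for $p\ne o$, and let $\alpha$ and $\beta$ vanish at all remaining points. An integral curve of $\beta$ crosses the arc $\gamma_{p,n}$ in time $|p|-|p^n|$. During the crossing,
\[
\int\alpha\,dt=0\quad\text{and}\quad\int|\alpha|\,dt=1/n.
\]

\begin{lemma}\label{lem: rigid}
Let $\xi$ be an integral curve of $\beta$ on $[0,h]$, where $\xi(0)=[p]$ and $h\ge|p|$. Then $\xi$ crosses finitely many consecutive arcs without pause, reaches $[o]$ at time $|p|$ and stays there.
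\end{lemma}
\begin{proof}
Write $\xi=(\xi^{(1)},\xi^{(2)},\xi^{(3)})$. We have $\xi^{(2)}\ge0$, because $\beta$ vanishes where the second coordinate is negative.

Consider a component of $\{\xi^{(2)}>0\}$. There, $(\beta^{(2)},\beta^{(3)})(\xi)$ is parallel to $(\xi^{(2)},\xi^{(3)})$. So $\xi^{(3)}/\xi^{(2)}$ is constant, and $\xi$ stays in an open half-plane. This half-plane contains at most one arc, which is relatively closed, and $\beta$ vanishes on the rest of it. Since $\xi$ is not constant, it lies on the arc throughout the component. On the arc, $\xi^{(1)}$ has a constant nonzero derivative. So $\xi$ runs through the arc from its beginning, at the prescribed speed.

Each complete crossing raises $\xi^{(2)}$ to $1/4$. By uniform continuity there are only finitely many components. On an interval where $\xi^{(2)}=0$, we must have $\beta(\xi)=0$ a.e. So there $\xi$ is constant and differs from all $[q]$ with $q\ne o$. As no arc starts at $[o]$, the claim follows.
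\end{proof}

\subsection{The equation}
We write the points of $\bR^\bN$ as $(\vartheta,\zeta,\xi_1,\xi_2,\dots)$, with $\vartheta,\zeta\in\bR$ and $\xi_j\in\bR^3$. With $I_j\triangleq[2^{-j},2^{1-j})$, the equation is
\[
\vartheta'=1,\qquad\xi_j'=2^j\1_{I_j}(\vartheta)\beta(\xi_j),\qquad\zeta'=\sum_{j\ge1}2^j\1_{I_j}(\vartheta)\1_{\{\xi^{(2)}_i=0\text{ for all }i<j\}}\alpha(\xi_j).
\]

\emph{Existence.} From each point of $\bR^3$ there is an integral curve of $\beta$ that crosses only finitely many arcs. If the second coordinate of the point is zero, then the definition of a tree allows us to make $\int|\alpha|\,dt$ as small as we wish. Choose such a curve for each block $\xi_j$, with $\int|\alpha|\,dt\le2^{-j}$ whenever $\xi^{(2)}_j(0)=0$.

While $\vartheta\in I_j$, the blocks $i<j$ have not yet moved. So either all $\xi_i^{(2)}(0)$ vanish, or only finitely many $j$ contribute to $\zeta'$. In both cases $\zeta'$ is integrable. Thus $\cR(x)\ne\varnothing$ for every $x$.

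\smallskip
\emph{No selection.} Suppose that $(P_{s,x})$ is a Markov family of solutions. We choose trees $p_1,p_2,\dots$ of height one by induction. Given $p_1,\dots,p_{j-1}$, define for $p\in\cT$
\[
t_j(p)\triangleq2^{-j}(2-|p|),\qquad x_j(p)\triangleq\big(t_j(p),0,[p_1],\dots,[p_{j-1}],[p],[o],[o],\dots\big).
\]
Let $V_j$ be the total variation of $\zeta$ while $\vartheta\in I_j$, and set
\[
u_j(p)\triangleq E^{P_{t_j(p),x_j(p)}}\big[e^{-V_j}\big].
\]

Let $p\ne o$. By Lemma~\ref{lem: rigid}, the block $\xi_j$ first crosses some arc $\gamma_{p,n}$, say with probability $\pi_n$. On this event, $\zeta$ accumulates variation $1/n$, and the state is $x_j(p^n)$ at the deterministic time $t_j(p^n)$. The Markov property at these times gives
\[
u_j(p)=\sum_n\pi_ne^{-1/n}u_j(p^n).
\]
So Lemma~\ref{lem: tree} applies, and it provides a tree $p_j$ of height one with $u_j(p_j)\le1/2$.

Now start at time zero from $x\triangleq(0,0,[p_1],[p_2],\dots)$. By Lemma~\ref{lem: rigid}, each block $\xi_j$ ends $I_j$ at $[o]$, and $\zeta$ has the same value at both ends of $I_j$. By continuity at time zero, this value is $0$. Hence $X_{2^{-j}}=x_j(p_j)$ a.s.\ for all $j$. The Markov property at the times $2^{-j}$ yields
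\[
E^{P_{0,x}}\big[e^{-V_1-\dots-V_k}\big]=\prod_{j\le k}u_j(p_j)\le2^{-k},\qquad k\in\bN.
\]
Thus $\zeta$ has a.s.\ infinite variation on $[0,1]$. This contradicts $P_{0,x}\in\cR(x)$. \qed

\end{document}
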